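\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\newcommand{\co}{\colon}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\dd}{\mathcal{D}}
\newcommand{\bb}{\mathcal{B}}
\newcommand{\zz}{\mathcal{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Coker}{\mathrm{Coker}}
\newcommand{\card}{\mathrm{card}}
\newcommand{\Eul}{\mathrm{Eul}}
\newcommand{\vect}{\mathrm{vect}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\labela}{\renewcommand{\labelenumi}{{\rm (\alph{enumi})}}}
\newcommand{\labeli}{\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}}

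\begin{document}

\title[Stable homeomorphisms and 3-dimensional HQFTs]{Stable homeomorphisms of flat 2-bundles and 3-dimensional HQFTs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\chi$ be a crossed module with finite kernel and cokernel. We determine what 3-dimensional Homotopy Quantum Field Theories with target $B\chi$ detect on closed irreducible 3-manifolds whose fundamental group is not virtually solvable. Two such manifolds with maps to $B\chi$ have the same state sum invariants if and only if they become homeomorphic over $B\chi$ after handles are added to the bases of their Seifert pieces. No theory with semisimple sphere algebra detects more. In particular, the state sums are complete invariants of flat 2-bundles over hyperbolic 3-manifolds.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A 3-dimensional Homotopy Quantum Field Theory (HQFT) with target $X$, in the sense of Turaev \cite{Tu1}, attaches a number to every pair $(M,g)$ formed by a closed oriented 3-manifold $M$ and a homotopy class $g$ of maps $M\to X$. State sum constructions are known when $X$ is a point \cite{TV,BW}, when $X$ is aspherical \cite{TVi1}, and, by the work of S\"ozer and Virelizier \cite{SV}, when $X$ is the classifying space $B\chi$ of a crossed module $\chi$. In the last case, $g$ can be viewed as a flat 2-bundle over $M$, and each spherical $\chi$-fusion category $\cc$ yields a scalar $|M,g|_\cc$. An example in \cite{SV} shows that these scalars can separate maps which induce the same homomorphisms on homotopy groups. This raises a basic question: which pairs $(M,g)$ have the same invariants?

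In even dimensions, Reutter and Schommer-Pries \cite{Re,RS} showed that semisimple field theories detect precisely the stable diffeomorphism class, under finiteness assumptions. In dimension 3, previous work mostly concerns manifolds without maps. The Dijkgraaf-Witten invariants determine the profinite completion of the fundamental group (see for example \cite{Ya}). Building on work of Liu \cite{Liu}, Xu \cite{Xu2} recently proved that this completion determines a hyperbolic 3-manifold. It does not always determine a Seifert or graph manifold \cite{He2,Wi1,Wi2}, and Funar \cite{Fu} found distinct Sol manifolds with equal state sum invariants.

In this paper, we answer the question when $B\chi$ has finite homotopy groups and $M$ is irreducible and does not carry one of the geometries $S^3$, $\mathbb{E}^3$, Nil, Sol. Adding $k$ handles to the base of each Seifert piece of $M$ produces a new pair $(M^{(k)},g^{(k)})$. We prove that
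$$
|M,g|_\cc=|M',g'|_\cc \ \text{ for all $\cc$}
\quad\Longleftrightarrow\quad
(M^{(k)},g^{(k)})\cong (M'^{(k)},g'^{(k)}) \ \text{ for $k\gg 0$.}
$$
Moreover, these conditions imply that $(M,g)$ and $(M',g')$ have the same invariant in every HQFT whose sphere algebra is semisimple (see Theorem~\ref{thm-main}). On this class of manifolds, the state sums of \cite{SV} are therefore as strong as all such theories together.

When $M$ has no Seifert piece, for instance when it is hyperbolic, no stabilization occurs and the state sums are a complete invariant of $(M,g)$ (see Corollary~\ref{cor-hyp}). In general the stabilization cannot be removed: there are arbitrarily large families of pairwise non-homeomorphic principal bundles, with finite structure group and over a single manifold, which none of these theories can separate (see Theorem~\ref{thm-unstable}).

The proof has four steps. We first show that the algebras which an HQFT assigns to tori are semisimple, so that added handles can be cancelled. Here we adapt a growth argument of Etingof and Penneys \cite{EP}. Next, by counting homomorphisms in the manner of Lov\'asz \cite{Lo} and of \cite{RS}, we extract from the state sums an isomorphism of profinite fundamental groups which respects the maps to $B\chi$ and the quantum invariants of all finite covers. Such an isomorphism rescales each Seifert fiber by a profinite unit, and we show that these units are $\pm1$. If $M$ has a hyperbolic piece, this comes from \cite{Xu2} by propagation across the tori, as in \cite{Xu1}. If it has none, we use the categories of quantum $\mathfrak{sl}_n$ and the growth of their invariants in finite covers. Finally, we realize the isomorphism, modulo any finite quotient, by a homeomorphism of stabilized manifolds. The theorem of \cite{Xu2} is the only input on profinite rigidity of hyperbolic manifolds, and it is not used for graph manifolds.

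Section~\ref{sect-statements} contains the definitions and the main statements. In Section~\ref{sect-torus}, we study torus algebras. The profinite isomorphism is constructed in Section~\ref{sect-profinite} and is analyzed along the JSJ decomposition in Section~\ref{sect-JSJ}. Section~\ref{sect-graph} deals with graph manifolds. In Section~\ref{sect-realization}, we construct the stable homeomorphisms and finish the proofs.

All vector spaces and categories are over $\CC$. We fix a crossed module $\chi\co E\to H$ such that $\pi_2(B\chi)=\Ker(\chi)$ and $\pi_1(B\chi)=\Coker(\chi)$ are finite. Closed 3-manifolds are connected and oriented. A hat denotes profinite completion, and $\Eul$ denotes the Euler characteristic.

\section{Stable homeomorphisms of \texorpdfstring{$\chi$}{X}-manifolds}\label{sect-statements}

\subsection{HQFTs}\label{sect-HQFT}
A \emph{closed $\chi$-manifold} is a pair $(M,g)$, where $M$ is a closed 3-manifold and $g\in[M,B\chi]$. Two of them, $(M,g)$ and $(M',g')$, are \emph{$\chi$-homeomorphic} if $g=g'\circ f$ for some orientation preserving homeomorphism $f\co M\to M'$.

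We use the definition of an HQFT with target $B\chi$ given in \cite[Section 8]{SV}. The surfaces considered there carry auxiliary graphs, which we suppress by choosing, for each connected surface with a map to $B\chi$, such a graph and a homotopy to a filtered map. An HQFT $Z$ then assigns a finite-dimensional vector space to each closed oriented surface mapped to $B\chi$, and a linear map to each cobordism mapped to $B\chi$. This linear map depends only on the homotopy class relative to the boundary.

The space $Z(S^2)$ of the sphere with the constant map is a commutative Frobenius algebra, the \emph{sphere algebra}. We say that $Z$ is \emph{reduced} if this algebra is semisimple. The state sum HQFT $|\cdot|_\cc$ of a spherical $\chi$-fusion category $\cc$ is reduced: its sphere algebra has dimension $|S^1\times S^2,\mathrm{const}|_\cc=1$, see \cite[Section 7.2]{SV}.

\subsection{Non-elementary manifolds}
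We call a closed 3-manifold \emph{non-elementary} if it is irreducible and its fundamental group is not virtually solvable. We refer to \cite{AFW} for the following consequences of geometrization. A non-elementary manifold is aspherical. Each piece of its JSJ decomposition is hyperbolic, or is Seifert fibered over a hyperbolic orbifold (a \emph{major} Seifert piece), or is the orientable interval bundle over the Klein bottle (a \emph{minor} Seifert piece). Two minor pieces are never adjacent. The fibration of a major piece is unique up to isotopy. We always fiber a minor piece over the disk with two cone points of order 2.

\subsection{Stabilization}
Let $(M,g)$ be a closed $\chi$-manifold with $M$ non-elementary. In each Seifert piece of $M$, pick a fibered neighborhood $D^2\times S^1$ of a regular fiber. For $k\geq 0$, let $M^{(k)}$ be obtained by replacing each of these solid tori with $D_k\times S^1$, where $D_k$ is the oriented surface of genus $k$ with one boundary circle. Collapsing the handles of $D_k$ gives a degree one map $p\co M^{(k)}\to M$, and we set $g^{(k)}=g\circ p$. Up to $\chi$-homeomorphism, $(M^{(k)},g^{(k)})$ does not depend on the choices. We use the same notation for a single Seifert piece and for a connected surface.

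Two closed $\chi$-manifolds $(M,g)$ and $(M',g')$, with $M$ and $M'$ non-elementary, are \emph{stably $\chi$-homeomorphic} if $(M^{(k)},g^{(k)})$ and $(M'^{(k)},g'^{(k)})$ are $\chi$-homeomorphic for all sufficiently large $k$.

\subsection{The main theorems}
The $\chi$-fusion categories \emph{of Dijkgraaf-Witten type} which appear below are built from finite groups and 3-cocycles, see Section~\ref{sect-extensions}.

\begin{thm}\label{thm-main}
Let $(M,g)$ and $(M',g')$ be closed $\chi$-manifolds with $M$ non-elementary. The following conditions are equivalent:
\begin{enumerate}
\labela
\item $Z(M,g)=Z(M',g')$ for every reduced 3-dimensional HQFT $Z$ with target $B\chi$;
\item $|M,g|_\cc=|M',g'|_\cc$ for every spherical $\chi$-fusion category $\cc$;
\item $M'$ is non-elementary, and $(M,g)$ and $(M',g')$ are stably $\chi$-homeomorphic.
\end{enumerate}
If $M$ has a hyperbolic piece, then it suffices to require {\rm (b)} for the categories of Dijkgraaf-Witten type.
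\end{thm}

The proof is completed in Section~\ref{sect-proof-main}. If $M$ has no Seifert piece, then $M^{(k)}=M$, and (c) forces $M'$ to have no Seifert piece either. This gives:

\begin{cor}\label{cor-hyp}
Let $M$ be a closed hyperbolic 3-manifold, or more generally a closed irreducible 3-manifold all of whose pieces are hyperbolic. For any $g\in[M,B\chi]$, the scalars $|M,g|_\cc$ determine $(M,g)$ up to $\chi$-homeomorphism among all closed $\chi$-manifolds.
\end{cor}

For example, over such a manifold the state sums separate any two maps to a space $K(A,2)$, with $A$ finite, which are not related by an orientation preserving homeomorphism. All these maps are trivial on homotopy groups.

The next theorem, proved in Section~\ref{sect-proof-unstable}, shows that the word ``stably'' cannot be deleted from Theorem~\ref{thm-main}, even for aspherical targets.

\begin{thm}\label{thm-unstable}
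For every $m\geq1$, there are a finite group $G$, a non-elementary Seifert manifold $M$, and classes $g_1,\dots,g_m\in[M,BG]$ such that no two of them are related by a homeomorphism of $M$, and $Z(M,g_1)=\dots=Z(M,g_m)$ for every reduced HQFT $Z$ with target $BG$.
\end{thm}

\subsection{Remark}
We make no claim about reducible manifolds or virtually solvable groups. Some restriction is necessary: the Sol torus bundles of \cite{Fu} have no Seifert piece with hyperbolic base, and the state sums fail to determine them already when $\chi$ is trivial.

\section{Torus algebras}\label{sect-torus}

Throughout this section, $Z$ is a reduced HQFT with target $B\chi$.

\subsection{The algebra of a loop}
Let $h\co S^1\to B\chi$ be a based loop. Sending a manifold $\Sigma$ to $\Sigma\times S^1$ with the map $h\circ\pr_2$ and applying $Z$, we obtain a 2-dimensional TQFT. Let
$$
A_h=Z(S^1\times S^1,h\circ\pr_2)
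$$
be its commutative Frobenius algebra, and let $\epsilon_h$ be the counit. The manifold $D_k\times S^1$ represents $\omega_h^k$, where $\omega_h\in A_h$ is the handle element. Recall that the handle element of a semisimple commutative Frobenius algebra is invertible.

Suppose that a cobordism contains a tube $D^2\times S^1$ on which the map to $B\chi$ is $h\circ\pr_2$. We can \emph{insert} any $x\in A_h$ along this tube, by removing the tube and evaluating on $x$ at the new boundary torus. Inserting $x$ and $x'$ along two parallel subtubes of such a tube amounts to inserting $xx'$. Elements of $Z(S^2)$ are inserted in the same way in a ball on which the map is constant.

\begin{lem}\label{lem-semisimple}
The algebra $A_h$ is semisimple.
\end{lem}
\begin{proof}
The idea, taken from \cite{EP}, is that a nilpotent element with nonzero trace forces factorial growth of dimensions.

Assume that $A_h$ has a local factor which is not a field. A nonzero element $x$ of the socle of this factor satisfies $x^2=0$, and $\epsilon_h(x)\neq0$ because the Frobenius form is non-degenerate. Consider $S^2\times S^1$ with the map $h\circ\pr_2$ and with $x$ inserted along $\{\mathrm{pt}\}\times S^1$. Make the map constant on a small ball and remove this ball. We get a vector $y\in Z(S^2)$, which is nonzero because filling the ball gives $\epsilon_h(x)$. Since $Z$ is reduced, there is a primitive idempotent $e\in Z(S^2)$ with $ey\neq0$. Let $\epsilon$ and $\eta$ be the counit and the handle element of $Z(S^2)$. Then
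\begin{equation}\label{eq-nonzero}
\epsilon(e\,y^m\eta^m)\neq0\quad\text{for all $m\geq1$.}
\end{equation}

Let $T$ be a one-holed torus containing a non-separating annulus $[-1,1]\times S^1$. Pick a map $u\co T\to S^1$ which is the projection on this annulus and is constant near $\partial T$. Let $\Sigma$ be obtained by gluing $m$ copies of $T$ to a disk with $m$ holes, and extend $u$ to $\Sigma$ by a constant. Denote by $\gamma_1,\dots,\gamma_m$ the cores of the annuli. For each permutation $s\in\mathfrak{S}_m$, pick a homeomorphism $f_s$ of $\Sigma$ which fixes $\partial\Sigma$ and carries the $i$-th copy of $T$ identically onto the $s(i)$-th. Then $uf_s=u$.

Map the handlebody $U=\Sigma\times[0,1]$ to $B\chi$ by $h\circ u\circ\pr_1$. Applying $f_s$ on $\Sigma\times\{1\}$ and the identity on the rest of $\partial U$ gives an automorphism $F_s$ of $Z(\partial U)$. Let $v\in Z(\partial U)$ be the vector of $U$ with $x$ inserted along each $\gamma_i\times\{1/2\}$, and let $\ell\in Z(\partial U)^*$ be the linear form of $-U$ with $e$ inserted. Consider the matrix
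$$
\bigl(\ell(F_t^{-1}F_s\,v)\bigr)_{s,t\in\mathfrak{S}_m}.
$$
If $s=t$, the corresponding closed manifold is the double of $U$. It is the connected sum of $m$ copies of the manifold defining $y$ and of $m$ copies of $S^2\times S^1$ with the constant map. So the entry is \eqref{eq-nonzero}. If $s\neq t$, pick $i$ with $j=t^{-1}s(i)\neq i$. Follow $\gamma_i$ from height $1/2$ to the top of $U$, then through $-U$, then from the bottom of $U$ back to height $1/2$. This sweeps out an annulus from $\gamma_i\times\{1/2\}$ to $\gamma_j\times\{1/2\}$. Its neighborhood is a tube on which the map is $h\circ\pr_2$ and which contains exactly two parallel insertions of $x$. So the entry is zero. Hence the matrix is invertible and $\dim Z(\partial U)\geq m!$.

On the other hand, let $c$ be the constant loop and let $a,b\in A_c$ be the vectors of $T\times S^1$ and $(-T)\times S^1$ with the map $h\circ u\circ\pr_1$. Then
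$$
\dim Z(\partial U)=Z(\partial U\times S^1)=\epsilon_c(a^mb^m),
$$
which grows at most exponentially in $m$. This is a contradiction.
\end{proof}

\subsection{Cancellation of handles}

\begin{lem}\label{lem-stable-invariance}
If $(M,g)$ and $(M',g')$ are stably $\chi$-homeomorphic, then $Z(M,g)=Z(M',g')$.
\end{lem}
\begin{proof}
Represent $g$ by a map of the form $h_i\circ\pr_2$ on each of the solid tori used to define $M^{(k)}$. Their complement defines a linear form $\ell$ on $\bigotimes_iA_{h_i}$, and
$$
Z(M^{(k)},g^{(k)})=\ell(\omega^k)\quad\text{for all $k\geq0$,}\quad\text{where}\quad \omega=\otimes_i\,\omega_{h_i}.
$$
By Lemma~\ref{lem-semisimple}, $\omega$ is an invertible element of a semisimple commutative algebra. So this sequence is a linear combination of sequences $(\beta^k)_{k\geq0}$ with $\beta\neq0$. The same holds for $(M',g')$. If such a combination vanishes for all large $k$, then it vanishes for $k=0$.
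\end{proof}

\section{State sums and profinite completions}\label{sect-profinite}

For a finite group $G$, a spherical $G$-fusion category $\dd$, and a homomorphism $\rho\co\pi_1(M)\to G$, we denote by $|M,\rho|_\dd$ the state sum invariant of \cite{TVi1}. It depends only on the conjugacy class of $\rho$. We identify $\rho$ with a pointed homotopy class $M\to BG$, and also with its continuous extension to the profinite completion.

\subsection{Operations on graded categories}
For a homomorphism $q\co G_1\to G$, let $q^*\dd$ be the $G_1$-fusion category with components $(q^*\dd)_a=\dd_{q(a)}$. For two $G$-fusion categories, let $\dd\times_G\dd'$ be the $G$-fusion category with components $\dd_a\boxtimes\dd'_a$. Comparing the state sums term by term gives
\begin{equation}\label{eq-operations}
|M,\rho|_{q^*\dd}=|M,q\rho|_\dd\quad\text{and}\quad |M,\rho|_{\dd\times_G\dd'}=|M,\rho|_\dd\,|M,\rho|_{\dd'}.
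\end{equation}
For $\theta\in H^3(G,\CC^*)$, the category $\vect_G^\theta$ of $G$-graded vector spaces twisted by $\theta$ satisfies (see \cite[Example 8.6]{TVi1} and \cite[Appendix H]{TVi2})
\begin{equation}\label{eq-pointed}
|M,\rho|_{\vect_G^\theta}=\langle\theta,\rho_*[M]\rangle.
\end{equation}

Let $\dd\wr\mathfrak{S}_d$ be the crossed product of $\dd^{\boxtimes d}$ by the permutation action of $\mathfrak{S}_d$. This is a spherical $(G\wr\mathfrak{S}_d)$-fusion category. Its simple objects are the tuples $(X_1,\dots,X_d;s)$ with $X_i$ simple in $\dd$ and $s\in\mathfrak{S}_d$.

\begin{lem}\label{lem-wreath}
Let $N\to M$ be a connected $d$-sheeted cover, let $\xi\co\pi_1(N)\to G$ be a homomorphism, and let $\rho\co\pi_1(M)\to G\wr\mathfrak{S}_d$ be induced from $\xi$. Then $|M,\rho|_{\dd\wr\mathfrak{S}_d}=|N,\xi|_\dd$.
\end{lem}
\begin{proof}
Let $P$ be a skeleton of $M$ with disk regions, and let $\wt P$ be its preimage in $N$. A labeling of $P$ representing $\rho$ amounts to a numbering of the $d$ lifts of each $P$-ball together with a labeling of $\wt P$ representing $\xi$. A color of a region of $P$ is then a choice of colors for its $d$ lifts. The multiplicity module of an edge is the tensor product of those of its lifts. The same holds for the contraction vectors and for the evaluations of the link graphs, and the dimension of a color is the product of the dimensions of its entries. Finally, the neutral component of $\dd\wr\mathfrak{S}_d$ has dimension $\dim(\dd_1)^d$, and $\wt P$ has $d$ times as many balls as $P$. So the two state sums are equal.
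\end{proof}

\subsection{Extensions of type $\chi$}\label{sect-extensions}
A \emph{$\chi$-extension} of a group $\Gamma$ (compare \cite{BM}) is an exact sequence
$$
1\to E\xrightarrow{\ \iota\ }\wt\Gamma\to\Gamma\to1
$$
together with a homomorphism $\varphi\co\wt\Gamma\to H$ such that $(\id_E,\varphi)$ is a morphism of crossed modules from $\iota$ to $\chi$. Since $B\iota$ is a $K(\Gamma,1)$ space, it \emph{represents} a pointed homotopy class $B\Gamma\to B\chi$. Pulling back the extension along a homomorphism corresponds to composing this class with the homomorphism. Note that $\varphi$ is onto if and only if the induced map $\Gamma\to\Coker(\chi)$ is onto, and that there is an exact sequence
\begin{equation}\label{eq-ker}
1\to\Ker(\chi)\to\Ker(\varphi)\to\Ker\bigl(\Gamma\to\Coker(\chi)\bigr)\to1.
\end{equation}

Let $\wt G$ be a $\chi$-extension of a finite group $G$ with $\varphi$ onto, representing $f\co BG\to B\chi$. Write $x\mapsto\bar x$ for the projection $\wt G\to G$. Any spherical $G$-fusion category $\dd$ defines a spherical $\iota$-fusion category $\wt\dd$ as follows. Its objects are the finite direct sums of pairs $(x,X)$ with $x\in\wt G$ and $0\neq X\in\dd_{\bar x}$, such a pair being homogeneous of degree $x$. The morphisms $(x,X)\to(y,Y)$ are the morphisms $X\to Y$ of $\dd$, placed in degree $yx^{-1}\in E$ when $\bar x=\bar y$. The monoidal product and the duality are taken componentwise. As a $G$-fusion category, $\wt\dd$ is equivalent to $\dd$, and so it has the same invariants as $\dd$ by \cite[Section 7.1]{SV}.

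By \eqref{eq-ker}, $\Ker(\varphi)$ is finite. So the push-forward of $\wt\dd$ along $(\id_E,\varphi)$ is a spherical $\chi$-fusion category $\cc(\wt G,\dd)$, see \cite[Section 4.14]{SV}. We say that it is \emph{of Dijkgraaf-Witten type} if $\dd=\vect_G^\theta$ for some $\theta$. For a pointed class $g\co M\to B\chi$, the push-forward formula \cite[Theorem 7.2]{SV} reads
\begin{equation}\label{eq-push}
|M,g|_{\cc(\wt G,\dd)}=\frac{c(M,g)}{\card(\Ker(\varphi))}\sum_{\substack{\rho\co\pi_1(M)\to G\\ f\circ\rho=g}}|M,\rho|_\dd .
\end{equation}
Here the equality $f\circ\rho=g$ is between pointed classes, and $c(M,g)\geq1$ is the order of the fundamental group, based at $g$, of the space of pointed maps $M\to B\chi$.

\subsection{Goodness}\label{sect-good}
A group $\Gamma$ is \emph{good} if $H^*(\wh\Gamma;A)\to H^*(\Gamma;A)$ is an isomorphism for every finite $\Gamma$-module $A$. The fundamental groups of closed 3-manifolds and of compact 2-orbifolds are good and residually finite, see \cite{AFW,GJZ,WZ3}. An extension with finite kernel of a finitely generated good residually finite group is residually finite \cite[Proposition 6.1]{GJZ}. We take the homology of a profinite group to be the inverse limit over its finite quotients. For the good groups just listed, it is obtained from the homology of the discrete group by tensoring with $\wh\ZZ$.

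\begin{lem}\label{lem-factor}
Let $\Gamma$ be the fundamental group of a closed 3-manifold. Every pointed class $B\Gamma\to B\chi$ factors as $f_0\circ q_0$, where $q_0\co\Gamma\to G_0$ is a finite quotient and $f_0$ is represented by a $\chi$-extension of $G_0$.
\end{lem}
\begin{proof}
Give $B\Gamma$ a CW-structure with one vertex. Its fundamental crossed module is the inclusion $R\hookrightarrow F$, where $F$ is free and $F/R=\Gamma$. By \cite[Theorem A]{BH}, the given class is induced by a morphism $(\psi_0\co R\to E,\varphi_0\co F\to H)$. It is then represented by the $\chi$-extension
$$
\wt\Gamma=(E\rtimes F)/\{(\psi_0(r)^{-1},r)\,|\,r\in R\},\qquad\varphi(e,x)=\chi(e)\varphi_0(x).
$$
By \eqref{eq-ker} and goodness, $\Ker(\varphi)$ is finitely generated and residually finite. So it has a characteristic subgroup $U$ of finite index which meets $\Ker(\chi)=E\cap\Ker(\varphi)$ trivially. Then $\wt\Gamma/U$ is a $\chi$-extension of a finite quotient of $\Gamma$, and its pull-back to $\Gamma$ is $\wt\Gamma$.
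\end{proof}

\subsection{The profinite isomorphism}

\begin{lem}\label{lem-Phi}
Let $(M,g)$ and $(M',g')$ satisfy Condition {\rm (b)} of Theorem~\ref{thm-main}, and set $\pi=\pi_1(M)$ and $\pi'=\pi_1(M')$. Then $M'$ is non-elementary and there is an isomorphism $\Phi\co\wh\pi\to\wh\pi'$ such that:
\begin{enumerate}
\labeli
\item there are a finite group $G_0$, a homomorphism $\rho'_0\co\pi'\to G_0$, and a map $f_0\co BG_0\to B\chi$ with $g'=f_0\circ\rho'_0$ and $g=f_0\circ(\rho'_0\Phi)$ as free homotopy classes;
\item $\Phi_*[M]=[M']$ in $H_3(\wh\pi';\wh\ZZ)$;
\item $|M,\rho'\Phi|_\dd=|M',\rho'|_\dd$ for every homomorphism $\rho'$ from $\pi'$ to a finite group $G$ and every spherical $G$-fusion category $\dd$.
\end{enumerate}
If {\rm (b)} is assumed only for the categories of Dijkgraaf-Witten type, then all these conclusions except {\rm (iii)} still hold.
\end{lem}

\subsection{Proof of Lemma~\ref{lem-Phi}}
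Choose pointed representatives of $g$ and $g'$. Let $W$ be a wedge of $r$ circles with a pointed map $\kappa\co W\to B\chi$ which is onto on $\pi_1$. Set $\Gamma=\pi_1(M\vee W)$ and $\Gamma'=\pi_1(M'\vee W)$. These are the groups of the connected sums of $M$ and $M'$ with $r$ copies of $S^1\times S^2$. Since $M\vee W$ is aspherical, Lemma~\ref{lem-factor} gives $g\vee\kappa=f_0\circ q_0$ with $q_0\co\Gamma\to G_0$.

Let $G$ be a finite group with a homomorphism to $G_0$, and let $f\co BG\to B\chi$ be the composite with $f_0$. Call $\rho\co\Gamma\to G$ \emph{admissible} if $f\circ\rho=g\vee\kappa$ as pointed classes, and call $\rho'\co\Gamma'\to G$ admissible if $f\circ\rho'=g'\vee\kappa$. Define functions of a spherical $G$-fusion category $\dd$ by
$$
\tau_\rho(\dd)=|M,\rho_{|\pi}|_\dd\quad\text{and}\quad\tau_{\rho'}(\dd)=|M',\rho'_{|\pi'}|_\dd.
$$

\begin{claim}\label{claim-count}
The admissible epimorphisms $\rho\co\Gamma\to G$ and the admissible epimorphisms $\rho'\co\Gamma'\to G$ give the same set of functions $\tau$.
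\end{claim}
\begin{proof}
For every subgroup $K$ of $G$, we have
\begin{equation}\label{eq-count}
c(M,g)\sum_{\rho(\Gamma)\subset K}\tau_\rho=c(M',g')\sum_{\rho'(\Gamma')\subset K}\tau_{\rho'},
\end{equation}
where $\rho$ and $\rho'$ are admissible. Indeed, if $K$ does not map onto $\Coker(\chi)$, then both sums are empty. Otherwise, an admissible homomorphism to $K$ is a pair formed by a lift of $g$ (or $g'$) and a lift of $\kappa$. So \eqref{eq-count} follows from Condition (b) and from \eqref{eq-push}, applied to the pull-back of $\dd$ to $K$.

By induction on $\card(K)$, Formula~\eqref{eq-count} remains true when the sums are restricted to the homomorphisms with image equal to $K$. Take $K=G$. By \eqref{eq-operations}, the functions $\tau$ are characters of the monoid of equivalence classes of spherical $G$-fusion categories under $\times_G$. Distinct characters of a monoid are linearly independent, and all the coefficients in the sums are positive. The claim follows.
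\end{proof}

Let $q_i\co\Gamma\to G_i$, for $i\geq0$, be a cofinal tower of finite quotients starting with $q_0$. Let $X_i$ be the set of admissible epimorphisms $\rho'\co\Gamma'\to G_i$ with $\tau_{\rho'}=\tau_{q_i}$. These sets are finite, they are nonempty by Claim~\ref{claim-count}, and they form an inverse system by \eqref{eq-operations}. A point of the limit is an epimorphism $\Psi\co\wh\Gamma'\to\wh\Gamma$ with $q_i\Psi\in X_i$ for all $i$.

Every finite quotient of $\Gamma'$ through which $q_0\Psi$ factors is an admissible epimorphism. So, by Claim~\ref{claim-count}, all finite quotients of $\Gamma'$ are quotients of $\Gamma$. Thus $\Gamma$ and $\Gamma'$ have the same finite quotients, and so isomorphic completions. Finitely generated profinite groups are Hopfian, and so $\Psi$ is an isomorphism.

By \cite[Theorem A]{WZ3}, an isomorphism between the profinite groups of two closed 3-manifolds preserves the number of $S^1\times S^2$ summands and matches, up to conjugacy, the completed groups of the irreducible summands. Therefore $M'$ is irreducible and $\Psi(\wh\pi')=u\wh\pi u^{-1}$ for some $u\in\wh\Gamma$. Set $\Phi(x)=\Psi^{-1}(uxu^{-1})$ for $x\in\wh\pi$. Since $\pi$ embeds in $\wh\pi\cong\wh\pi'$, the group $\pi'$ is not virtually solvable.

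Assertion (i) holds with $\rho'_0=(q_0\Psi)_{|\pi'}$, because $\rho'_0\Phi$ is conjugate to $(q_0)_{|\pi}$. Any $\rho'\co\pi'\to G$ extends to $\Gamma'$ and so factors through some $q_i\Psi$. Then (iii) follows from $\tau_{q_i\Psi}=\tau_{q_i}$ and \eqref{eq-operations}. Assertion (ii) follows from (iii) and \eqref{eq-pointed}.

Finally, the categories $\vect_G^\theta$ are closed under pull-backs and under $\times_G$. So the whole argument can be run with these categories only. This proves the last assertion of the lemma. \qed

\section{Profinite isomorphisms and JSJ decompositions}\label{sect-JSJ}

Throughout this section, $M$ and $M'$ are non-elementary and $\Phi\co\wh\pi\to\wh\pi'$ is an isomorphism such that $\Phi_*[M]=[M']$.

\subsection{Known results}\label{sect-known}
We use the following facts.
\begin{enumerate}
\item[(F1)] The closure in $\wh\pi$ of the group of a JSJ piece or torus is its profinite completion \cite{WZ1}. There is a $\Phi$-equivariant isomorphism between the profinite Bass-Serre trees of the two JSJ decompositions, and corresponding pieces are both hyperbolic, both major Seifert, or both minor Seifert \cite[Theorem 4.3 and Corollary C]{WZ3}.
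\item[(F2)] Every isomorphism between the profinite completions of two lattices in $\mathrm{PSL}_2(\CC)$ is induced, up to an inner automorphism, by an isomorphism of the lattices. This is the combination of the two main results of \cite{Xu2}; see also \cite[Theorem 2.9]{Ho}.
\item[(F3)] For a finite volume hyperbolic 3-manifold, the closures of the groups of the cusps form a malnormal family in the profinite fundamental group \cite[Lemma 4.5]{WZ2}.
\item[(F4)] The profinite group of a Seifert piece is an extension of the profinite group of its base orbifold by the completed fiber group $\wh\ZZ$. An isomorphism between two such groups preserves the fiber groups and matches, up to conjugacy, the groups of the cone points of the bases \cite[Section 5]{Wi1}, \cite[Theorem 5.1]{BCR}.
\end{enumerate}
In (F4), the fiber group of a minor piece is the center. For a closed non-orientable base, the statement about cone points is obtained by applying the orientable case to the centralizer of the fiber group.

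We denote the pieces of $M$ by $S_v$ and its JSJ tori by $T_e$. The corresponding pieces and tori of $M'$ are $S'_v$ and $T'_e$.

\subsection{Groupoids}
Pick a base point $x_e$ on each torus $T_e$, or a single base point if there is no torus. Let $\Pi$ be the fundamental groupoid of $M$ with these base points. Let $\Pi_v$ be that of $S_v$, with one base point on each boundary component. Use primes for $M'$. We call the arrows of the profinite completions of these groupoids \emph{profinite paths}.

\begin{lem}\label{lem-groupoid}
Up to conjugation, $\Phi$ is induced by an isomorphism $\wh\Pi\to\wh\Pi'$ which restricts to isomorphisms $\Phi_e\co\wh{\pi_1(T_e)}\to\wh{\pi_1(T'_e)}$ and $\Phi_v\co\wh\Pi_v\to\wh\Pi'_v$ for all $e$ and $v$.
\end{lem}
\begin{proof}
The edges of the profinite tree lying over $T_e$ are the profinite paths from the base point of $\pi$ to $x_e$, modulo right multiplication by $\wh{\pi_1(T_e)}$. The vertices lying over $S_v$ are the profinite paths ending at the base points of $S_v$, modulo right multiplication by $\wh\Pi_v$. For each $e$, pick paths $w_e$ and $w'_e$ representing edges which correspond under (F1). Send a profinite path $\gamma$ from $x_e$ to $x_f$ to $w_e'^{-1}\,\Phi(w_e\gamma w_f^{-1})\,w'_f$. This is an isomorphism of groupoids. It has the required restrictions because the isomorphism of trees is equivariant and preserves incidence.
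\end{proof}

We keep the notation $\Phi$ for this isomorphism of groupoids. We call $T_e$ \emph{regular} if $\Phi_e$ carries $\pi_1(T_e)$ onto $\pi_1(T'_e)$. Since $\QQ\cap\wh\ZZ=\ZZ$ and $\QQ\cap\wh\ZZ^\times=\{\pm1\}$, this happens as soon as $\Phi_e$ carries two linearly independent elements of $\pi_1(T_e)$ into $\pi_1(T'_e)$.

\subsection{Hyperbolic pieces}

\begin{lem}\label{lem-hyperbolic}
Let $S_v$ be a hyperbolic piece with nonempty boundary. There are a homeomorphism $f\co S_v\to S'_v$ matching corresponding base points and, for each base point $b$, an element $u_b$ of the completed group of the corresponding boundary torus of $S'_v$, such that
$$
\Phi_v(\gamma)=u_a^{-1}f_*(\gamma)\,u_b
$$
for every path $\gamma$ from $a$ to $b$. In particular, the boundary tori of $S_v$ are regular.
\end{lem}
\begin{proof}
By (F2) and Mostow-Prasad rigidity, there is a homeomorphism $f$, which we may assume to carry base points to base points, such that $f_*$ and $\Phi_v$ are naturally isomorphic. So the formula holds for some profinite paths $u_b$ from $f(b)$ to $\Phi_v(b)$. The path $u_b$ conjugates the completed cusp group at $f(b)$ onto the one at $\Phi_v(b)$. By (F3), these two base points are equal and $u_b$ lies in the completed cusp group. This group is abelian, so $\Phi_v$ and $f_*$ agree on the boundary tori.
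\end{proof}

\subsection{Seifert pieces}\label{sect-Seifert}
Let $S=S_v$ be a Seifert piece. Remove from $S$ the interiors of disjoint fibered solid tori $V_j$ surrounding all the exceptional fibers and one regular fiber. What remains is a circle bundle $S_\circ\to F$ over a compact surface with boundary. We add to $\Pi_v$ a base point on each $\partial V_j$, and we drop the old base point if $S$ is closed. So the base points correspond to the components $b$ of $\partial F$.

The fibers define a local system $\zz$ of infinite cyclic normal subgroups of $\Pi_v$. Since $S$ is oriented, $\zz$ is identified with the orientation system of $F$. This gives a generator $[F]$ of $H_2(F,\partial F;\zz)\cong\ZZ$. Let $\Delta=\Pi_v/\zz$ be the fundamental groupoid of the base orbifold. Let $P_b$ be the image in $\Delta$ of the group of the circle $b$, and let $P=\amalg_b\,P_b$. The group $P_b$ is infinite cyclic for a JSJ torus and finite cyclic for a torus $\partial V_j$. The base orbifold has a contractible universal cover, so $B\Delta$ is obtained by attaching the spaces $BP_b$ to $F$ along $\partial F$. By excision,
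$$
H_2(\Delta,P;\zz)=H_2(F,\partial F;\zz)=\ZZ\,[F].
$$
The boundary map to $H_1(P;\zz)$ carries $[F]$ to the family $(c_b\otimes h_b)_b$, where $h_b$ is an oriented fiber and $c_b$ is the circle $b$ with the resulting orientation. By goodness and the five lemma, $H_2(\wh\Delta,\wh P;\wh\zz)=\wh\ZZ\,[F]$.

Make the same constructions for $S'=S'_v$. By (F4), we can match the solid tori $V_j$ with the solid tori $V'_j$ and extend $\Phi_v$ to the new base points so that it induces an isomorphism of pairs $(\wh\Delta,\wh P)\to(\wh\Delta',\wh P')$. Define $\lambda_v,\mu_v\in\wh\ZZ^\times$ by
$$
\Phi_v(h_b)=(h'_b)^{\pm\lambda_v}\quad\text{and}\quad(\Phi_v)_*[F]=\mu_v\,[F'].
$$
The unit $\lambda_v$ is defined up to sign. Scale factors of this kind were introduced in \cite{Wi1,Wi2}. Applying the boundary map gives
\begin{equation}\label{eq-boundary}
\Phi_v(c_b)\otimes\Phi_v(h_b)=\mu_v\;c'_b\otimes h'_b\quad\text{for all $b$.}
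\end{equation}
In particular, $\det(\Phi_e)=\pm\mu_v$ for every boundary torus $T_e$ of $S_v$.

\begin{lem}\label{lem-regular}
Assume that $M$ has a hyperbolic piece, or that $\lambda_v=\pm1$ for all major Seifert pieces. Then all the JSJ tori are regular, and $\lambda_v,\mu_v\in\{\pm1\}$ for all Seifert pieces.
\end{lem}
\begin{proof}
We make three observations.

(1) If a Seifert piece $S_v$ has a regular boundary torus, then $\lambda_v,\mu_v\in\{\pm1\}$.

(2) Let $T_e$ lie between a major Seifert piece $S_v$ with $\lambda_v=\pm1$ and a Seifert piece $S_u$ which is minor or satisfies $\lambda_u=\pm1$. Then $T_e$ is regular. Indeed, if $S_u$ is major, then the two fibers are independent in $\pi_1(T_e)$ and are sent into $\pi_1(T'_e)$. If $S_u$ is minor, then $\pi_1(T_e)$ has index 2 in $\pi_1(S_u)$ and so carries an involution $\sigma$, which $\Phi_e$ intertwines with the similar involution of $\pi_1(T'_e)$. The fiber $h$ of $S_v$ is not an eigenvector of $\sigma$, since otherwise the fibration would extend over $S_u$. So $h$ and $\sigma(h)$ are independent, and both are sent into $\pi_1(T'_e)$.

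(3) Let $T_e$ lie between major Seifert pieces $S_v$ and $S_u$, with $\lambda_v,\mu_v\in\{\pm1\}$. Then $\lambda_u=\pm1$. Indeed, by \eqref{eq-boundary}, $\Phi_e$ acts by $\pm1$ on the quotient of $\wh{\pi_1(T_e)}$ by the fiber group of $S_v$. The fibers of $S_u$ and $S'_u$ project to nonzero integers in these quotients. So $\lambda_u$ is rational.

Assume that $M$ has a hyperbolic piece. The tori adjacent to hyperbolic pieces are regular by Lemma~\ref{lem-hyperbolic}. By (1), (3), and (2), if one boundary torus of a Seifert piece is regular, then so are all the others. Since $M$ is connected, all tori are regular. If $M$ has no hyperbolic piece, then all tori are regular by (2). In both cases (1) finishes the proof, unless $M$ is itself a Seifert manifold.

In this last case, $\lambda_v=\pm1$ by assumption. The groups $P_b$ are finite, so $H_2(\Delta;\zz)$ is a subgroup of finite index of $\ZZ\,[F]$. The Gysin homomorphism $H_2(\Delta;\zz)\to H_3(\pi;\ZZ)=\ZZ\,[M]$ is a rational isomorphism, and its completion commutes with $\Phi$. Since $\Phi_*[M]=[M']$, the unit $\mu_v$ is rational, and so it is $\pm1$.
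\end{proof}

\section{Graph manifolds and quantum groups}\label{sect-graph}

Throughout this section, $M$ is non-elementary and has no hyperbolic piece. We keep the notation of Section~\ref{sect-JSJ}.

\begin{lem}\label{lem-graph}
If $\Phi$ satisfies Assertion {\rm (iii)} of Lemma~\ref{lem-Phi}, then $\lambda_v=\pm1$ for all major pieces of $M$.
\end{lem}

We prove Lemma~\ref{lem-graph} in Section~\ref{sect-proof-graph}. We will compare two corresponding covers, whose invariants grow at different rates unless $\lambda_v\equiv\pm1$ modulo a given integer $n\geq3$.

\subsection{A graded category}
Let $\dd$ be the unitary modular category of $\mathfrak{sl}_n$ at level $n$, see \cite{BK}. Its simple objects are indexed by the tuples $a=(a_0,\dots,a_{n-1})$ of nonnegative integers with sum $n$. It is graded by $\ZZ/n$, with $\deg(a)=\sum_i ia_i$. Its center is $\bb=\dd\boxtimes\dd^{\mathrm{rev}}$. The degree of a simple object of $\bb$ is that of its underlying object of $\dd$, so that $\deg(a\boxtimes b)=\deg(a)+\deg(b)$. For a simple object $x$ of $\bb$ and $j\in\ZZ/n$, set
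$$
s(x)=\frac{\dim(x)}{\dim(\dd)}>0\quad\text{and}\quad s_j=\min_{\deg(x)=j}s(x).
$$

\begin{claim}\label{claim-min}
We have $s_1=s_{-1}$, and $s_j>s_1$ for all $j\neq0,\pm1$.
\end{claim}
\begin{proof}
We use a concavity argument from \cite{Ga}. By the quantum Weyl formula, $\log\dim(a)$ is a constant plus a sum, over the positive roots, of terms $\log\sin(\ell(a))$ with $\ell$ affine and $0<\ell(a)<\pi$. So it is strictly concave in $a$. Cyclic permutations of $a$ preserve both the dimension and the degree. The tuples with a single nonzero entry are the invertible objects, and they have degree 0.

Let $a$ have the smallest dimension among the other tuples. If $a$ had three nonzero entries, or two entries $\geq2$, then it would be the midpoint of two such tuples, contradicting strict concavity. So $a$ is a cyclic permutation of a fundamental weight. The $i$-th fundamental weight has degree $i$, and its dimension is the quantum binomial coefficient $[n]!/([i]![n-i]!)$, where $[m]=\sin(m\pi/2n)/\sin(\pi/2n)$. Since $[1]<\dots<[n]$, this is minimal exactly for $i=\pm1$, with value $[n]>1$.

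A simple object $a\boxtimes b$ of nonzero degree has a non-invertible factor. So its dimension is at least $[n]$, and the value $[n]$ is attained exactly in degrees $\pm1$.
\end{proof}

\subsection{Invariants of unions of circle bundles}
Let $N$ be a closed 3-manifold glued along tori from oriented circle bundles $N_v\to F_v$ over connected oriented surfaces with $\Eul(F_v)<0$. Let $h_v$ be a fiber of $N_v$. For a family $j=(j_v)_v$ of elements of $\ZZ/n$, set
$$
z(N,j)=\frac1n\sum_{\substack{\xi\in H^1(N;\ZZ/n)\\ \xi(h_v)=j_v\ \text{for all}\ v}}|N,\xi|_\dd .
$$
Let $R$ be the number of simple objects of $\bb$. Let $K\geq1$ be such that $\theta_x^K=1$ for all their twists $\theta_x$.

\begin{claim}\label{claim-z}
We have:
\begin{enumerate}
\labeli
\item $|z(N,j)|\leq\prod_v R\,s_{j_v}^{\Eul(F_v)}$.
\item Suppose that changing the gluing maps of $N$ by $K$-th powers of Dehn twists makes all the oriented fibers match, and that the Euler number of the resulting circle bundle is divisible by $K$. Then $z(N,\mathbf{1})\geq\prod_vs_1^{\Eul(F_v)}$, where $\mathbf{1}=(1,\dots,1)$.
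\end{enumerate}
\end{claim}
\begin{proof}
Let $\zeta=\exp(2\pi i/n)$. Let $J\in\bb$ be the unit object of $\dd$ with the half-braiding which is the scalar $\zeta^{\deg(X)}$ on each homogeneous object $X$. For a family $a=(a_v)_v$ in $\ZZ/n$, let $L_a$ be the link formed by the fibers $h_v$ colored with $J^{a_v}$. Denote by $\tau_\bb$ the Reshetikhin-Turaev TQFT of $\bb$. Then
$$
\tau_\bb(N,L_a)\overset{(i)}{=}|N,L_a|_\dd\overset{(ii)}{=}\frac1n\sum_\xi\zeta^{\sum_va_v\xi(h_v)}\,|N,\xi|_\dd\overset{(iii)}{=}\sum_j\zeta^{\sum_va_vj_v}\,z(N,j).
$$
Here $(i)$ is the comparison theorem \cite[Theorem 17.1]{TVi2} between the surgery and state sum invariants of colored links, and $(iii)$ is the definition of $z$. To see $(ii)$, note that the underlying object of $J$ is the unit. So the link affects the state sum of the ungraded category $\dd$ only through the half-braiding, which gives a factor $\zeta^{\pm a_v\deg(X)}$ each time $h_v$ pierces a region colored with $X$. The degrees of the colors form a cocycle, and the product of these factors is $\zeta^{\sum_va_v\xi(h_v)}$, where $\xi$ is its class. The colorings with class $\xi$ contribute $\frac1n|N,\xi|_\dd$ to the ungraded state sum. Indeed, on a skeleton with $m$ balls, $\xi$ is represented by $n^{m-1}$ cocycles, and the dimension of $\dd$ is $n$ times that of its neutral component. (The opposite sign convention for $J$ would replace $j$ by $-j$ below, which changes nothing.)

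The TQFT $\tau_\bb$ has no anomaly. The space of the torus has a basis indexed by the simple objects $x$, in which $\mathrm{SL}_2(\ZZ)$ acts by unitary matrices, and the $K$-th power of every Dehn twist acts trivially. By the Verlinde formula (see \cite{BK}), the tensor of $F_v\times S^1$ is diagonal in this basis, with entries $s(x)^{\Eul(F_v)}$. The colored fiber multiplies the entry of $x$ by $\zeta^{a_v\deg(x)}$. For a closed circle bundle with Euler number $e$, there is an additional factor $\theta_x^{\pm e}$. Gluing and Fourier inversion give
$$
z(N,j)=\sum_{\deg(x_v)=j_v}u(x)\prod_vs(x_v)^{\Eul(F_v)},
$$
where $x=(x_v)_v$ runs over families of simple objects and $u(x)$ is a product of entries of unitary matrices. This proves Part (i).

In Part (ii), changing the gluing maps does not change $\tau_\bb(N,L_a)$. Computing this invariant for the resulting circle bundle, we obtain
$$
z(N,\mathbf{1})=\sum_{\deg(x)=1}\ \prod_vs(x)^{\Eul(F_v)}.
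$$
All the terms are positive, and the largest one is $\prod_vs_1^{\Eul(F_v)}$.
\end{proof}

\subsection{Covers}
Each piece of $M$ is finitely covered by an oriented circle bundle over an oriented surface. By (F1), there is a finite regular cover $M_1\to M$ in which all lifts of pieces are such bundles. The lifts of minor pieces are thickened tori, which we absorb in the gluing. Then $M_1$ is a union of, say, $m$ circle bundles over surfaces of negative Euler characteristic. On each gluing torus the two fibers are independent, see observation (2) in the proof of Lemma~\ref{lem-regular}.

\begin{claim}\label{claim-cover}
For every $D\geq1$, there are a connected finite cover $N\to M_1$ and an integer $d\geq1$ such that:
\begin{enumerate}
\labeli
\item $N$ satisfies the assumptions of Claim~\ref{claim-z}{\rm (ii)};
\item over each piece of $M_1$ lie at most $d/D$ pieces of $N$, and the Euler characteristics of their bases add up to at most $-d$.
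\end{enumerate}
\end{claim}
\begin{proof}
If $M_1$ is a circle bundle, pull it back to a connected cover of the base of degree $d=KD$.

Otherwise, we glue covers of the pieces as in \cite{He1}. For a gluing torus $T$ of $M_1$ with oriented fibers $h$ and $h^*$, let $L_T\subset\pi_1(T)$ be the lattice with basis
$$
4Kh,\qquad t=4(h^*-h).
$$
It also has the basis $(4Kh^*,t)$. For a piece $S\to F$ of $M_1$, let $\Lambda$ be the quotient of $\pi_1(S)$ by the normal closure of the lattices $L_T$ of its boundary tori. Cap each boundary circle of $F$ with a cone point of order $4|h\cdot h^*|$. This gives a closed hyperbolic orbifold, since these orders are at least 4. Its classifying space is the union of $F$ with the classifying spaces of the cone groups. The central extensions $\pi_1(S)/\langle h^{4K}\rangle$ and $\pi_1(T)/L_T$ of the groups of these spaces by $\ZZ/4K$ agree along $\partial F$, and so they glue. Thus $\Lambda$ is a central extension of the orbifold group by $\ZZ/4K$, and the finite groups $\pi_1(T)/L_T$ embed in $\Lambda$.

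By Section~\ref{sect-good}, $\Lambda$ is residually finite. So it has arbitrarily large finite quotients in which these finite groups still embed. We obtain a cover of $S$ which has degree $4K$ on the fiber and degree at least $D$ on the base, and whose boundary components over $T$ all have group $L_T$. Its base has genus at least 2. Take copies of these covers so that the total degree is the same over all pieces, glue them along their boundaries, and let $N$ be a component of the result. If $4Kd$ is the degree of $N\to M_1$, then (ii) holds.

On a gluing torus of $N$, the two fibers $4Kh$ and $4Kh^*$ differ by $Kt$. So they match after changing the gluing by the $K$-th power of a Dehn twist along $t$. This produces a circle bundle over a closed surface. Finally, replace $N$ by the $K$-fold cyclic cover dual to the vertical torus over a non-separating curve in the base of one piece. This multiplies both $d$ and the Euler number by $K$, and it preserves (ii).
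\end{proof}

\subsection{Proof of Lemma~\ref{lem-graph}}\label{sect-proof-graph}
Let $N$ be as in Claim~\ref{claim-cover}, and let $N'\to M'$ be the cover which corresponds to $N\to M$ under $\Phi$. By (F1), the pieces of $N$ and $N'$ correspond, and $\Phi$ identifies their profinite groups. By (F4), each piece of $N'$ has a central fiber and no exceptional fiber. So it is an oriented circle bundle, and its base has the same first Betti number, and so the same Euler characteristic, as the base $F_v$ of the corresponding piece of $N$. The fiber $h_v$ is sent to a conjugate of $(h'_v)^{\lambda_v}$, where $\lambda_v$ is, up to sign, the scale factor of the piece of $M$ below.

By Lemma~\ref{lem-wreath} and Assertion (iii) of Lemma~\ref{lem-Phi}, we have $|N,\xi'\Phi|_\dd=|N',\xi'|_\dd$ for all $\xi'\in H^1(N';\ZZ/n)$. Therefore $z(N,\mathbf{1})=z(N',j)$, where $j_v$ is the class of $\lambda_v^{-1}$ modulo $n$. Then Claim~\ref{claim-z} gives
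$$
\prod_v\,(s_{j_v}/s_1)^{-\Eul(F_v)}\leq R^{\,md/D}.
$$
Each $j_v$ is a unit, so all the factors on the left are at least 1 by Claim~\ref{claim-min}. Suppose that some major piece of $M$ has a scale factor $\lambda\not\equiv\pm1$ modulo $n$. Set $q=s_{\lambda^{-1}}/s_1>1$. The pieces of $N$ lying over it contribute at least $q^d$ to the left-hand side. Hence $q\leq R^{m/D}$ for all $D$, which is absurd.

So each scale factor is congruent to $\pm1$ modulo every $n\geq3$. Taking $n=k!$ for all $k$, we conclude that it is $\pm1$ in $\wh\ZZ$. \qed

\subsection{Example}
The categories of Dijkgraaf-Witten type do not suffice for graph manifolds. Let $\chi=(1\to\ZZ/5)$ and $M=\Sigma\times S^1$, where $\Sigma$ has genus at least 2. Let $g_j$ be trivial on $\Sigma$ and have holonomy $j$ along $S^1$. A homeomorphism of $M^{(k)}$ preserves the center of the fundamental group, so $(M,g_1)$ and $(M,g_2)$ are not stably $\chi$-homeomorphic. By Theorem~\ref{thm-main}, some state sum separates them.

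Now let $q\co G\to\ZZ/5$ be an epimorphism and let $\dd=\vect_G^\theta$. The sum in \eqref{eq-push} for $g_j$ is
$$
\sum_{t\in q^{-1}(j)}\ \sum_{\rho\co\pi_1(\Sigma)\to C_t}\langle\theta,\rho_*[\Sigma]\times t\rangle,
$$
where $C_t$ is the centralizer of $t$ in $\Ker(q)$. The inner sum is rational by the twisted Mednykh formula \cite{Tu2}. Take $l\equiv2$ modulo 5 and prime to $\card(G)$. Replacing $t$ by $t^l$ applies a Galois automorphism to the inner sum and so preserves it. Hence the invariants of Dijkgraaf-Witten type of $g_1$ and $g_2$ are equal.

\section{Construction of stable homeomorphisms}\label{sect-realization}

\subsection{Surfaces}
Let $Q$ be a group, let $w\co Q\to\{\pm1\}$ be a homomorphism, and let $\ZZ^w$ be the corresponding local system on $BQ$. By a \emph{$Q$-surface} we mean a compact connected surface $F$ with nonempty boundary, together with a map $a\co F\to BQ$ which is onto on $\pi_1$ and an identification of $a^*\ZZ^w$ with the orientation system of $F$. Such a surface has a fundamental class $[F]\in H_2(F,\partial F;a^*\ZZ^w)$.

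The next lemma is a relative and twisted form of a theorem of Livingston \cite{Li}. Its proof is the one given in \cite{DT}; see \cite{Kr} for higher dimensions.

\begin{lem}\label{lem-surfaces}
Let $F$ and $F'$ be $Q$-surfaces with $\Eul(F)=\Eul(F')$. Suppose that their boundaries are identified, compatibly with the maps to $BQ$ and with the boundaries of $[F]$ and $[F']$. If the class $[F]-[F']$ of the closed surface $F\cup F'$ maps to zero in $H_2(Q;\ZZ^w)$, then for all large $k$ the identification extends to a homeomorphism $F^{(k)}\to F'^{(k)}$ which commutes with the maps to $BQ$ up to homotopy relative to the boundary.
\end{lem}
\begin{proof}
The oriented bordism groups of a point vanish in degrees 1 and 2, so $H_2(Q;\ZZ^w)$ is the $w$-twisted bordism group of $BQ$ in degree 2. Thus $F\cup F'$ bounds a compact connected 3-manifold $W$ to which the map extends, with $w$ pulling back to the orientation character. View $W$ as a cobordism from $F$ to $F'$ relative to the boundary, and decompose it into 1-handles followed by 2-handles. The middle surface is obtained from each of $F$ and $F'$ by attaching 1-handles. The two numbers of handles are equal because $\Eul(F)=\Eul(F')$.

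Move the feet of the handles attached to $F$ into a small disk. The core of a handle, closed up in this disk, defines an element of $Q$. Since $\pi_1(F)\to Q$ is onto, we can make this element trivial by dragging one foot along a loop in $F$. The handle is then orientable. Its belt circle bounds a disk in $W$, so it is also trivial in $Q$. Hence the middle surface, with its map to $BQ$, is $F^{(k)}$. In the same way it is $F'^{(k)}$. Adding more handles gives all larger values of $k$.
\end{proof}

\subsection{Seifert pieces}
We use the notation of Section~\ref{sect-Seifert} and assume that the conclusion of Lemma~\ref{lem-regular} holds. On each JSJ torus, choose linear coordinates, with origin at the base point, in which the fibers of the adjacent Seifert pieces are straight. Let $f_e\co T_e\to T'_e$ be the linear homeomorphism inducing $\Phi_e$.

\begin{lem}\label{lem-Seifert}
Let $S=S_v$ be a Seifert piece. Let $\rho'$ be a functor from $\Pi'_v$ to a finite group $G$ under which the fiber has order at least $3$, and set $\rho=\rho'\Phi_v$. Then, for all large $k$, there is a homeomorphism $f\co S^{(k)}\to S'^{(k)}$ which is equal to $f_e$ on each boundary torus $T_e$ and satisfies $\rho'p'_*f_*=\rho\,p_*$ on the fundamental groupoid. Here $p$ and $p'$ are the collapsing maps.
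\end{lem}
\begin{proof}
Since $\lambda_v=\pm1$, the isomorphism $\Phi_v$ identifies $\zz$ with $\zz'$, and we choose the oriented fibers so that $\Phi_v(h_b)=h'_b$. Reversing the orientation of $S'$ if necessary, we assume that $\mu_v=1$. Then \eqref{eq-boundary} says that $\Phi_v(c_b)=c'_b$ in $\wh\Delta'$.

\emph{The boundary.} We define a bundle isomorphism $\beta\co\partial S_\circ\to\partial S'_\circ$. On a JSJ torus, it is $f_e$. Consider a solid torus $V_j$ whose core has multiplicity $m$. Let $z$ and $z'$ be the generators of $\pi_1(V_j)$ and $\pi_1(V'_j)$ whose $m$-th powers are the fibers. The closures of these groups are the preimages of the cone groups. So they correspond under $\Phi_v$, and $\Phi_v(z)=z'$ because $\wh\ZZ$ is torsion free. Sections over $c_b$ and $c'_b$ represent elements $z^q$ and $z'^{q'}$, and $q\equiv q'$ modulo $m$ because $\Phi_v(c_b)=c'_b$. Changing the second section, we get $q=q'$. On $\partial V_j$, let $\beta$ match the sections and the oriented fibers. It carries meridian to meridian, so it extends to a homeomorphism $V_j\to V'_j$.

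\emph{The obstructions.} Glue $S_\circ$ and $S'_\circ$ along $\beta$. We obtain a circle bundle $Y$ over the closed surface $\Sigma=F\cup F'$, which is aspherical because $F$ and $F'$ are not disks. By construction of $\beta$, the functor $\Phi_v$ on $S_\circ$ and the canonical functor on $S'_\circ$ agree on the common boundary. So they define a functor from the fundamental groupoid of $Y$ to $\wh\Pi'_v$, and it descends to a functor $\psi$ from that of $\Sigma$ to $\wh\Delta'$. Let $[\Sigma]=[F]-[F']$. We claim that
\begin{equation}\label{eq-vanishing}
\psi_*[\Sigma]=0\quad\text{in}\quad H_2(\wh\Delta';\wh\zz').
\end{equation}
Indeed, this group embeds in $H_2(\wh\Delta',\wh P';\wh\zz')$ because cyclic groups have no integral second homology. There, the class becomes $(\Phi_v)_*[F]-[F']=(\mu_v-1)[F']=0$.

For every $l\geq1$, the Euler class of $Y$ modulo $l$ is the pull-back under $\psi$ of the class of the extension $\wh\Pi'_v/l\wh\zz'\to\wh\Delta'$. By \eqref{eq-vanishing}, the Euler number of $Y$ is divisible by every $l$. So it is zero.

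\emph{The base.} We may conjugate $\rho'$ at each base point, and $\rho$ accordingly, and shrink $G$ so that each vertex group maps onto $G$. The fiber generates a normal cyclic subgroup $C$ of $G$, of order $l\geq3$. The group $Q=G/C$ acts on $C$ through a homomorphism $w\co Q\to\{\pm1\}$. Since $l\geq3$, the image of one oriented fiber singles out a generator of $\zz=\zz'$ at every base point, and this identifies $\zz$ and $\zz'$ with the pull-backs of $\ZZ^w$. So $\rho$ and $\rho'$ make $F$ and $F'$ into $Q$-surfaces with identified boundaries.

The two base orbifolds have the same Euler characteristic, as one sees by comparing the first Betti numbers of corresponding finite covers which are orientable surfaces. They have the same cone points, and so $\Eul(F)=\Eul(F')$. By \eqref{eq-vanishing}, the class $[\Sigma]$ vanishes in the finite group $H_2(Q;\ZZ^w)$. For all large $k$, Lemma~\ref{lem-surfaces} then gives a homeomorphism $F^{(k)}\to F'^{(k)}$ compatible with $\beta$ and with the functors to $Q$.

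\emph{The total space.} This homeomorphism respects the local systems of fibers. The obstruction to lifting it to a bundle isomorphism extending $\beta$ lies in $H^2(F^{(k)},\partial F;\zz)\cong\ZZ$. It is the Euler number of $Y$, and so it vanishes. Let $f\co S_\circ^{(k)}\to S_\circ'^{(k)}$ be a lift. The functors $\rho'p'_*f_*$ and $\rho\,p_*$ agree on the fibers, on the boundary tori, and modulo $C$. So their ratio is a 1-cocycle on the fundamental groupoid of $F^{(k)}$, with values in $\zz/l\zz$, which vanishes on the boundary circles. There is exactly one base point on each boundary circle, so such cocycles are the elements of $H^1(F^{(k)},\partial F;\zz/l\zz)$.

Since $H^2(F^{(k)},\partial F;\zz)$ is torsion free, this element lifts to $H^1(F^{(k)},\partial F;\zz)$. Every class of the latter group is realized by a homeomorphism of $S_\circ^{(k)}$ which rotates each fiber and is the identity on the boundary. Composing $f$ with such a homeomorphism, we make the two functors equal. It remains to extend $f$ over the solid tori $V_j$.
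\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}\label{sect-proof-main}
Condition (c) implies (a) by Lemma~\ref{lem-stable-invariance}, and (a) implies (b) by Section~\ref{sect-HQFT}.

Assume (b). If $M$ has a hyperbolic piece, assume it only for the categories of Dijkgraaf-Witten type. By Lemma~\ref{lem-Phi}, $M'$ is non-elementary, and we have $\Phi$, $\rho'_0$, and $f_0$ as in that lemma. The hypothesis of Lemma~\ref{lem-regular} is satisfied, by Lemma~\ref{lem-graph} if $M$ has no hyperbolic piece.

Choose a finite quotient $\rho'\co\pi'\to G$ so large that $\rho'_0$ factors through it, that the fiber of each Seifert piece has order at least 3 in $G$, and that $\rho'_*[M']$ has order at least 3 in $H_3(G;\ZZ)$. This is possible since $\pi'$ is residually finite and good. Extend $\rho'$ to a functor on $\Pi'$ and set $\rho=\rho'\Phi$.

For large $k$, Lemma~\ref{lem-Seifert} gives a homeomorphism on each stabilized Seifert piece which is compatible with $\rho$ and $\rho'$ and restricts to the maps $f_e$. For a hyperbolic piece with boundary, take $f$ and $u_b$ as in Lemma~\ref{lem-hyperbolic}. After an isotopy fixing the base points, $f$ restricts to the maps $f_e$. Pick elements $t_b$ of the discrete boundary groups with $\rho'(t_b)=\rho'(u_b)$. Compose $f$ with the twists, supported in collars, which translate the boundary tori once along the loops $t_b$. With the appropriate direction of the twists, we get $\rho'f_*=\rho$ on $\Pi_v$. If $M$ is hyperbolic, then (F2) and Mostow rigidity directly give a homeomorphism with this property up to conjugation.

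These homeomorphisms glue to a homeomorphism $f\co M^{(k)}\to M'^{(k)}$. By van Kampen's theorem, the homomorphisms $\rho'p'_*f_*$ and $\rho\,p_*$ are conjugate. Lemma~\ref{lem-Phi}(i) then gives $g'^{(k)}\circ f=g^{(k)}$. Finally,
$$
\deg(f)\,\rho'_*[M']\overset{(i)}{=}\rho_*[M]\overset{(ii)}{=}\rho'_*[M'],
$$
where $(i)$ holds because $p$ and $p'$ have degree one, and $(ii)$ is Lemma~\ref{lem-Phi}(ii). Since $\rho'_*[M']$ has order at least 3, $f$ preserves the orientation. This proves (c). \qed

\subsection{Proof of Theorem~\ref{thm-unstable}}\label{sect-proof-unstable}
Let $G$ be the alternating group on $n$ letters, with $n$ large. It has at most $2^n$ conjugacy classes, and $H_2(G;\ZZ)=\ZZ/2$. By Dixon's theorem \cite{Di}, at least half of the triples $(x_1,x_2,x_3)\in G^3$ with $x_1x_2x_3=1$ generate $G$. So there are conjugacy classes $C_1,C_2,C_3$ such that the set $X$ of these generating triples with $x_i\in C_i$ has at least $\card(G)^2/(2\cdot8^n)$ elements.

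Let $\Delta$ be the group of the 2-sphere with three cone points whose orders are those of the elements of $C_1,C_2,C_3$. This orbifold is hyperbolic, since spherical and Euclidean triangle groups do not map onto $G$. Let $M$ be a closed Seifert manifold over it. So $M$ is the union of $F\times S^1$ and three solid tori, where $F$ is a pair of pants. Each $x\in X$ defines a homomorphism $\pi_1(M)\to\Delta\to G$, and so a class $g_x\in[M,BG]$.

Represent the triples $x\in X$ by maps $a_x\co F\to BG$ which all agree on $\partial F$. Any two of them define a map on the double of $F$, and so a class $\delta(x,y)\in H_2(G;\ZZ)$. We have $\delta(x,y)+\delta(y,z)=\delta(x,z)$. Therefore $\delta$ vanishes on all pairs in some subset $X_0$ which contains at least half of $X$. For $x,y\in X_0$, apply Lemma~\ref{lem-surfaces} with $Q=G$ and $w$ trivial. Take the product of the resulting homeomorphism with $\id_{S^1}$ and extend it by the identity of the solid tori. This shows that $(M,g_x)$ and $(M,g_y)$ are stably homeomorphic over $BG$. By Lemma~\ref{lem-stable-invariance}, every reduced HQFT takes the same value on them.

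A homeomorphism of $M$ preserves the center of $\pi_1(M)$ and so induces an outer automorphism of $\Delta$. The group $\mathrm{Out}(\Delta)$ has order at most 12, since it embeds in the extended mapping class group of the sphere with three marked points. So each $g_x$ is related by a homeomorphism to $g_y$ for at most $12\,\card(G)$ triples $y$. Hence $X_0$ provides at least $\card(G)/(48\cdot8^n)$ pairwise unrelated classes. This number tends to infinity with $n$. \qed

\end{document}
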